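# Persistence of the Localized and Ballistic Phases for All Times in a Polychromatically Kicked Incommensurate Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kicked Harper model with a kick strength modulated by $M$ harmonics is studied analytically. For every $M$, for the golden-mean lattice and for most driving frequencies, we prove that the localized and ballistic phases survive a weak modulation for all times. The mean square displacement grows at most as a power of $\log t$ for weak hopping, and as $t^2$ for weak kicks. We also prove that super-diffusion $t^\alpha$ with $1<\alpha<2$ requires the loss of confinement on a dual lattice, and that the limit of strong modulation is diffusive with coefficient $2J^2/\hbar^2$.

## *Introduction.—*

A particle in a 1D incommensurate lattice is localized when the potential dominates and ballistic when the hopping dominates. Yamada and Ikeda modulated the kicks of the kicked Harper model (KHM) by $M$ harmonics of strength $\epsilon$ [1]. For $M\ge2$ they found numerically a localization-delocalization transition (LDT) and a ballistic-diffusive transition (BDT). The BDT had critical index $\alpha_b\simeq1.73$ for $M=3$. They later found both transitions in the Harper model without kicks [2].

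Simulations cannot exclude that an arbitrarily weak modulation causes diffusion at some later time, in which case both transitions would be crossovers. This is a serious possibility, because the combination frequencies are dense and the drive acts on every site.

To our knowledge, no existing theorem decides the question.

- Localization under multi-frequency driving is known for random potentials when the drive decays in space [3].
- The theorems related to the kicked rotor, including a recent all-coupling result, concern unmodulated kicks [4].
- The general theory on $\mathbb Z^d$ [5,6] treats self-adjoint operators. For $d\ge3$ it discards part of *every* frequency variable, so the spatial frequency cannot be fixed at the golden mean.
- Ballistic transport in static chains has been derived from reducibility or from localization of the dual operator [7].

The purpose of this paper is to exclude late-time diffusion at weak coupling, for every $M$ and for the golden mean itself. Two new arguments are used. The first removes multiple resonances by varying only the driving frequencies. The second derives ballistic motion from slow spreading of the dual model, without localized dual eigenstates. We do not prove that a sharp critical point exists.

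## *Model.—*

Let $J$ be the hopping energy and $V$ the potential strength. Put $\kappa=2J/\hbar$, $\lambda=2V/\hbar$ and $\beta=2\pi Q$. The evolution over $t$ kicks is

$$\mathcal U_t=KP(\phi+(t-1)\omega)\cdots KP(\phi),\qquad K=e^{-i\kappa\cos\hat p},$$

$$P(\phi)=e^{-i\lambda[1+\epsilon f(\phi)]\cos(\theta+\beta\hat n)},\qquad f(\phi)=\frac1{\sqrt M}\sum_{i=1}^M\cos\phi_i .\tag{1}$$

The mean square displacement (MSD) is $m_2(t)=\|\hat n\,\mathcal U_t|0\rangle\|^2$.

We fix a Diophantine $Q$, so that $\mathrm{dist}(mQ,\mathbb Z)\ge\gamma|m|^{-\tau}$ for some $\gamma,\tau>0$ and all $m\neq0$. Reference [1] is the case $Q=(\sqrt5-1)/2$, $\theta=0$, $\phi=0$. The frequencies $\omega$ range over $\mathbb T^M=(\mathbb R/2\pi\mathbb Z)^M$ with normalized measure.

As in [8], each harmonic becomes a lattice direction. Let $d=M+1$, and write sites as $r=(m,k)\in\mathbb Z\times\mathbb Z^M$, with basis vectors $e_r$. We use the maximum norm $|r|$ and the boxes $\Lambda_N=\{|r|\le N\}$. Both phases lead to an operator

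$$U(x)=\Delta(x)W(x),\qquad \Delta(x)e_r=e^{-i[b\cos(x+m\beta)+k\cdot\omega]}e_r .\tag{2}$$

Here $W(x)$ is independent of $\omega$, $2\pi$-periodic, and unitary for real $x$. It is holomorphic for $|\mathrm{Im}\,x|\le1$, where

$$W(x)_{r+(m,k),\,r'+(m,k)}=W(x+m\beta)_{rr'},\qquad |W(x)_{rr'}-\delta_{rr'}|\le\eta e^{-3|r-r'|}.\tag{3}$$

**Theorem 1 (confinement).** *Fix $M\ge1$, $Q$, $b\ne0$ and $\zeta>0$. There are $\eta_0,C>0$ and $a=a(M)\in(0,1)$ with the following property. For each $W$ as above with $\eta\le\eta_0$, there is a set of $\omega$ of measure at least $1-\zeta$ on which*

$$|(U(x)^t)_{rr'}|\le C(1+|t|)\,e^{-|r-r'|^a}\tag{4}$$

*for all real $x$, all $t\in\mathbb Z$ and all $r,r'$.*

The proof is in the Appendix.

## *Localization-delocalization transition (LDT).—*

We first show that the diffusion index stays zero under a finite modulation.

**Theorem 2.** *Fix $M$, $Q$, $\lambda\neq0$ and $\zeta>0$. There is $\eta_c>0$ such that, whenever $|\kappa|+|\lambda\epsilon|\le\eta_c$, a set of $\omega$ of measure at least $1-\zeta$ satisfies*

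$$m_2(t)\le C[\log(t+2)]^{2/a}\quad\text{for all }t,\theta,\phi .$$

*Proof.* Take $b=\lambda$ and $W_{rr'}=F_{k-k'}(x+m\beta)K_{mm'}$. Here $F_k(x)$ are the Fourier coefficients in $\phi$ of $e^{-i\lambda\epsilon f(\phi)\cos x}$. Cauchy estimates give (3) with $\eta=C(|\kappa|+|\lambda\epsilon|)$.

The map $(\mathcal I_\phi u)(n)=\sum_ku(n,k)e^{ik\cdot\phi}$ satisfies

$$P(\phi)K\,\mathcal I_\phi=\mathcal I_{\phi+\omega}U(\theta).$$

Removing the first kick from $\mathcal U_t|0\rangle$ and appending a last one changes only phases. Hence (4) gives

$$|\langle n|\mathcal U_t|0\rangle|\le\sum_k|(U(\theta)^t)_{(n,k),0}|\le C(1+t)e^{-|n|^a/2}.$$

Let $n_0=[4\log(t+2)]^{1/a}$. Sites with $|n|\le n_0$ contribute at most $n_0^2$ to the MSD, and the others contribute $O(1)$. ∎

The modulation enters the condition only through $\epsilon V/\hbar$, the parameter identified in [1]. Logarithmic bounds are the known form of phase-uniform results for static quasi-periodic operators, where they cannot in general be replaced by constants [9].

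## *Ballistic-diffusive transition (BDT).—*

Let $\lambda_\epsilon=|\lambda|(1+|\epsilon|\sqrt M)$ be the largest kick strength. Our main result is the following.

**Theorem 3.** *Fix $M$, $Q$, $\kappa\ne0$ and $\zeta>0$. There is $\eta_b>0$ such that, whenever $\lambda_\epsilon\le\eta_b$, a set of $\omega$ of measure at least $1-\zeta$ satisfies*

$$\left|\frac{\sqrt{m_2(t)}}{t}-\frac{|\kappa|}{\sqrt2}\right|\le\zeta\quad\text{for all }t\ge1,\ \theta,\ \phi .$$

*Moreover, $\lim_{t\to\infty}m_2(t)/t^2$ exists.*

The relative strength $\epsilon$ need not be small. Its allowed range grows as $1/V$ when $V\to0$.

**The dual lattice.** We have $K^*\hat nK=\hat n+v$ with $v=-\kappa\sin\hat p$. The kicks commute with $\hat n$, so

$$m_2(t)=t^2\|\bar v_t|0\rangle\|^2,\qquad \bar v_t=\frac1t\sum_{s=1}^t\mathcal U_s^*v\,\mathcal U_s .\tag{5}$$

We apply Aubry duality to the velocity, as is done for static chains in [7]. Let $h$ be convolution on $\mathbb Z^d$ with the Fourier coefficients of $\lambda[1+\epsilon f(\phi)]\cos\xi$ in $(\xi,\phi)$. It has range one and norm at most $\lambda_\epsilon$. The *dual operator* is (2) with $b=\kappa$ and $W=e^{-ih}$. For $\lambda_\epsilon\le1$, the exponential series gives (3) with $\eta=C\lambda_\epsilon$.

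For summable $u$ define

$$(\mathcal J_{x,\phi}u)(n)=\sum_{m,k}u(m,k)\,e^{im\theta+ik\cdot\phi}e^{i(x+m\beta)n}.$$

Substitution gives $KP(\phi)\mathcal J_{x,\phi}=\mathcal J_{x,\phi+\omega}U(x)$. The velocity becomes the diagonal operator $v(x)=-\kappa\sin(x+m\beta)$. This equals $iU'U^{-1}$, where the prime is $d/dx$.

Since $|0\rangle=\int\frac{dx}{2\pi}\mathcal J_{x,\phi}e_0$, we obtain

$$\bar v_t|0\rangle=\int\frac{dx}{2\pi}\mathcal J_{x,\phi}u_t(x),\qquad u_t=\frac1t\sum_{s=1}^tU^{-s}vU^se_0=\frac itU^{-t}(U^t)'e_0 .\tag{6}$$

Parseval's identity for each $r$ then gives, for all $\theta$ and $\phi$,

$$\|(\bar v_t-\bar v_{t'})|0\rangle\|\le\sum_r\left(\int\frac{dx}{2\pi}|u_t(x,r)-u_{t'}(x,r)|^2\right)^{1/2}.\tag{7}$$

**Theorem 4.** *Let $\kappa,\lambda,\epsilon$ be arbitrary, and suppose that the dual operator obeys (4). Then $\Phi=\lim_{t\to\infty}\bar v_t|0\rangle$ exists for all $\theta,\phi$, and*

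$$\|\bar v_t|0\rangle-\Phi\|\le Ct^{-1/2}[\log(t+2)]^C .\tag{8}$$

*The constant depends only on $M$, $\kappa$, the constants in (4), and an upper bound for $\lambda_\epsilon$.*

The proof and the Appendix use a standard counting fact [10]. Say that a subset of a torus has *complexity $B$* if membership depends only on the signs of at most $B$ real trigonometric polynomials of degree at most $B$.

**(F)** A set of complexity $B$ has at most $B^C$ connected components, where $C$ depends only on the dimension. The same bound therefore holds for its sections and for their projections.

*Proof of Theorem 4.* Let $T$ be large, $t,t'\in[T/2,T]$ and $R=\lceil(\log T)^{2/a}\rceil$. Call an error negligible if it decays faster than every power of $T$, uniformly in $x$.

*Step 1: reduction to a finite matrix.* Let $h_R$ be the restriction of $h$ to $\Lambda_R$. Let $g$ be the Taylor polynomial of degree $R$, in $\cos x$, of $e^{-i(\kappa/2)\cos x}$. Replace $e^{-i\kappa\cos x}$ in $\Delta$ by the unimodular function $g/\bar g$, which has $C^1$ error $O(e^{-R})$. Call the result $\tilde\Delta$.

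The matrix $G(x)=\tilde\Delta(x)e^{-ih_R}$ is unitary on $\Lambda_R$. Its entries are ratios of trigonometric polynomials of degree at most $R^C$, with a common denominator. For comparison with $U$, extend it by the identity.

By the exponential series, $U^{\pm1}$ and $G^{\pm1}$ differ by $O(e^{-R})$ on vectors supported in $\Lambda_{R/2}$. By (4), the part of $U^se_r$ farther than $R/4$ from $r$ is negligible for $|s|\le T$. Telescoping shows that $(U^s-G^s)e_r$ is negligible for $r\in\Lambda_{R/4}$.

Apply this to both evolutions in (6). On $\Lambda_R$, the vector $u_t$ differs negligibly from $\tilde u_t=(i/t)G^{-t}(G^t)'e_0$. Also, (4) gives $|u_t(x,r)|\le CT^2e^{-|r|^a/2}$, so the terms of (7) outside $\Lambda_R$ have a negligible sum.

*Step 2: spectral decomposition.* Outside finitely many $x$, the distinct eigenvalues $e^{-iE_j}$ of $G$ and their projections $\Pi_j$ are analytic. Differentiating $G^t=\sum_je^{-itE_j}\Pi_j$ gives

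$$\tilde u_t=\sum_jE_j'\Pi_je_0+\frac itG^{-t}\sum_je^{-itE_j}\Pi_j'e_0 .$$

The first term does not depend on $t$. Since $\|\tilde u_t\|\le\|G'\|\le|\kappa|+1$, we get

$$\int\|\tilde u_t-\tilde u_{t'}\|^2dx\le\frac CT\sum_j\int\|\Pi_j'\|\,dx .\tag{9}$$

*Step 3: variation of the projections.* We claim that the last sum is at most $R^C$, however narrow the avoided crossings are. At an eigenvalue $z=e^{-iE}$ of multiplicity $\mu$, the projection is

$$\Pi=\mu\,\frac{\partial_z^{\mu-1}\mathrm{adj}(z-G)}{\partial_z^\mu\det(z-G)} .$$

Fix $r,r'$ and a real number $w$. The pairs $(x,E)$ for which $e^{-iE}$ is an eigenvalue with $\mathrm{Re}\,\Pi_{rr'}=w$ therefore form a set of complexity $R^C$. For all but finitely many $w$, this set is countable by analyticity. By (F) it then has at most $R^C$ points.

The total variation of a function is the integral of its number of preimages. Integrating over $|w|\le1$ gives $\sum_j\int|\mathrm{Re}(\Pi_j')_{rr'}|dx\le R^C$. The imaginary parts obey the same bound, and summing over $r,r'$ proves the claim.

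Equations (7) and (9) now give $\|(\bar v_t-\bar v_{t'})|0\rangle\|\le CR^CT^{-1/2}$. Summation over dyadic $T$ proves (8). ∎

*Proof of Theorem 3.* Theorem 1 gives (4) with constants that are uniform as $\lambda_\epsilon\to0$. Choose $T_0$, independently of $\lambda_\epsilon$, so that the right side of (8) is at most $\zeta/4$ for $t\ge T_0$.

Since $\|\mathcal U_s-K^s\|\le s\lambda_\epsilon$, we have $\|\bar v_t-v\|\le2|\kappa|T_0\lambda_\epsilon$ for $t\le T_0$. Choose $\eta_b$ so that this is at most $\zeta/2$. Then $\|(\bar v_t-v)|0\rangle\|\le\zeta$ for every $t$. The theorem follows from (5), (8) and $\|v|0\rangle\|=|\kappa|/\sqrt2$. ∎

Theorem 4 needs no small parameter, so it also constrains the critical state. Whenever the dual lattice is confined,

$$\sqrt{m_2(t)}=\|\Phi\|\,t+O\big(t^{1/2}\log^Ct\big).$$

The diffusion index is then either 2 or at most 1. An asymptotic index such as 1.73 can occur only where (4) fails on the dual lattice.

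**Strong modulation.** Let an overline denote the average over $\theta$ and $\phi$.

**Theorem 5.** *For every $M$, $\kappa$ and $\lambda\ne0$, and for almost every $\omega$,*

$$\lim_{\epsilon\to\infty}\overline{m_2(t)}=\frac{2J^2}{\hbar^2}\,t\quad\text{for each }t,\qquad \lim_{\epsilon\to\infty}\ \lim_{t\to\infty}\frac{\overline{m_2(t)}}{t^2}=0 .$$

*Proof.* Expand $m_2(t)$ over pairs of paths $(n_s)$, $(n'_s)$ with common endpoints. The sum converges absolutely, uniformly in $\epsilon$. Averaging a pair over $\phi_1$ produces the Bessel factor $J_0(\lambda\epsilon|Z|/\sqrt M)$, where

$$Z=\sum_{s<t}e^{is\omega_1}\big[\cos(\theta+\beta n_s)-\cos(\theta+\beta n_s')\big].$$

Outside countably many $\theta$, the site potentials are all distinct. For distinct paths, $Z$ is then a nonzero polynomial in $e^{i\omega_1}$. Thus $Z\neq0$ for almost every $(\theta,\omega_1)$.

By dominated convergence, only identical paths survive as $\epsilon\to\infty$. They form a symmetric random walk with step variance $\sum_ll^2J_l(\kappa)^2=\kappa^2/2$. This proves the first limit.

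Next put $X_t=\mathcal U_t^*\hat n\,\mathcal U_t-\hat n$. Then

$$X_{t+s}(\phi)=X_t(\phi)+\mathcal U_t^*X_s(\phi+t\omega)\,\mathcal U_t .$$

For these operators a lattice shift is equivalent to $\theta\to\theta+\beta$. Hence $\overline{\langle0|\cdot|0\rangle}$ is a trace, and $\overline{m_2(t)}^{1/2}$ is the associated 2-norm of $X_t$. This norm is subadditive in $t$. The inner limit therefore exists and is at most $\overline{m_2(T)}/T^2$ for every $T$. Let $\epsilon\to\infty$ and then $T\to\infty$. ∎

The coefficient $2J^2/\hbar^2$ is independent of $V$, in line with the common saturation of the diffusion coefficients seen in [1].

## *Summary and discussion.—*

We proved that the diffusion indices 0 and 2 persist for all times under a finite modulation with any number of harmonics. At fixed small $V$, the averaged coefficient of $t^2$ is close to $2J^2/\hbar^2$ for weak modulation and tends to zero for strong modulation.

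These results have four limitations.

- The thresholds $\eta_c$ and $\eta_b$ are very small and do not reach the parameters simulated in [1].
- The admissible frequency sets depend on the couplings and are not explicit.
- Theorem 2 allows logarithmic growth.
- Normal diffusion for all times at finite $\epsilon$, and the sharpness of either transition, remain unproved.

The dual lattice also suggests a value for $\alpha_b$. The following is a scaling argument, not a proof. The trace property and the duality give exactly $\overline{m_2(t)}=\sum_{s,s'=1}^t\mathcal C(|s-s'|)$, with

$$\mathcal C(s)=\kappa^2\int\frac{dx}{2\pi}\sum_r\sin x\,\sin(x+m\beta)\,|(U(x)^s)_{r0}|^2 .$$

Suppose that the dual lattice undergoes an ordinary Anderson transition, as was found numerically for static quasi-periodic models [11]. The oscillating factor then selects the short-distance peak of the dual wave packet. At criticality this peak decays as $s^{-D_2/d}$, where $D_2$ is the correlation dimension [12]. We therefore conjecture

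$$\alpha_b=2-\frac{D_2}{M+1}.$$

The value $D_2\approx0.9$ for $d=4$ [13] gives $\alpha_b\approx1.78$, near the 1.73 of [1]. For $d=3$, $D_2\approx1.3$ gives 1.57. This lies below the values 1.64 and 1.75 reported for the corresponding unkicked model [2], so the KHM with $M=2$ would be a useful test.

## *Appendix: Multiscale analysis.—*

We prove Theorem 1. The use of component counting, Schur complements and Cartan's estimate follows [5,6]. The exclusion of resonances at widely separated distances is also an idea of Bourgain [6]. What is specific here is that Lemma A2 keeps $Q$ fixed.

We use Cartan's estimate in the following form [14].

**(C)** Let $g$ be holomorphic with $|g|\le e^{\mathcal M}$ on $|z-x_1|\le6\ell$, and let $|g(x_1)|\ge e^{-\mathcal M}$. The real $x$ with $|x-x_1|\le\ell$ and $|g(x)|\le e^{-H}$ have measure at most $C\ell e^{-H/(2\mathcal M)}$.

Let $q\ge20$ be an integer, to be fixed in terms of $d$. To a scale $N$ attach

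$$L=N^{q^3},\qquad L'=L^q,\qquad \delta=\exp\big(-N^{1/(10q)}\big).$$

Exponents $C$ in $N^C$, $L^C$ and $L'^C$ depend only on $d$, and not on $q$. All scales are at least $N_0$, which is taken large in terms of $d,q,b,Q,\zeta$.

### Resonances

Set

$$\mathcal H(x,y)=W(x)-e^{iy}\Delta(x)^{-1}=\Delta^{-1}(U-e^{iy}).$$

Moving the origin to $r=(m,k)$ replaces $(x,y)$ by $(x+m\beta,\,y+k\cdot\omega)$. We say that the site $r$ has a property when this shifted point has it.

Let $\sigma_N(x,y)$ be the minimum of $\|\mathcal Hu\|$ over unit vectors supported in $\Lambda_N$. It is nonincreasing in $N$. It is Lipschitz with constant $C$ in $x,y$ and with constant $CN$ in $\omega$.

Define $s_N$ in the same way, after truncating the Fourier series of $\mathcal H$ in $x$ at order $3N$. Then $|s_N-\sigma_N|\le e^{-2N}$. Sylvester's criterion for the Gram matrix shows that $\{s_N\le\rho\}$ has complexity $N^{d+2}$ in $(x,y,\omega)$. Points of this set are called *$\rho$-resonant*.

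**Lemma A1.** *Fix $x_0,\omega^0,m$ and $\rho\ge e^{-N}$. There is a set $Y\subset\mathbb T$ of measure at most $CN^{3d}\rho$ with the following property. If $|x-x_0|\le\rho$, $|\omega-\omega^0|\le\rho/N$, and the sites $0$ and $(m,k)$ are both $\rho$-resonant for some $y$, then $k\cdot\omega\in Y$.*

*Proof.* Put $\nu=|\Lambda_N|$. Suppose that unit vectors $u_i$ satisfy $\|(U-z_i)u_i\|\le\rho'$ with $|z_i|=1$. Unitarity gives $|\langle u_i,u_j\rangle|\le2\rho'/|z_i-z_j|$.

If $\nu+1$ of the $z_i$ were pairwise more than $2\nu\rho'$ apart, their vectors would have a strictly diagonally dominant Gram matrix. They could not all be supported in $\Lambda_N$. Thus $\{y:\sigma_N\le\rho'\}$ is covered by $\nu$ arcs of length $C\nu\rho'$.

Apply this with $\rho'=C\rho$ at $(x_0,\omega^0)$ and at $(x_0+m\beta,\omega^0)$. By the Lipschitz bound, $y$ lies in the first union of arcs and $y+k\cdot\omega$ lies in the second. Take $Y$ to be their difference set. ∎

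**Lemma A2.** *There is $C_1=C_1(d)$ such that the following holds outside a set of $\omega$ of measure $2/L$. For no $(x,y)$ are three sites $0$, $r_1=(m_1,k_1)$, $r_2=(m_2,k_2)$ all $\delta$-resonant with*

$$|r_1|\le2L,\quad|k_1|\ge N^{3d+2},\qquad|r_2|\le2L',\quad|k_2|\ge L^{C_1}.$$

*Proof.* Put $\rho=L^2\delta$. Fix $x$ and $r_1$, and vary only the component of $\omega$ that multiplies the largest component of $k_1$. Along a segment of length $\rho/N$, the phase $k_1\cdot\omega$ sweeps an arc of length at least $N^{3d+1}\rho$.

By Lemma A1, the frequencies for which $0$ and $r_1$ are $\rho$-resonant at some common $y$ contain no such segment. By (F) and Fubini's theorem, they have measure at most $L^C\rho$.

Let $X(\omega)$ be the set of $x$ at which this double resonance occurs for some allowed $r_1$. We have shown that its mean measure is at most $L^C\rho$. By Markov's inequality, outside a set $E$ of frequencies of measure $1/L$, its measure is at most $L^{C+1}\rho$. By (F), it is then covered by $L^C$ intervals of length $\rho$, with a larger $C$.

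Now fix $r_2$. Let $\mathcal T$ be the set of $\omega$ for which a triple resonance occurs at some $x,y,r_1$. Take $\omega^0\notin E$, and take $\omega\in\mathcal T$ with $|\omega-\omega^0|\le\delta$.

Replacing $\omega$ by $\omega^0$ changes $s_N$ at the sites $0$ and $r_1$ by at most $CL\delta$. Hence the resonant $x$ lies in $X(\omega^0)$. Apply Lemma A1 to the sites $0$ and $r_2$ on each interval covering $X(\omega^0)$. This places $k_2\cdot\omega$ in a set of measure at most $L^{C_2}\delta$ that depends only on $\omega^0$ and $m_2$. Here $C_2=C_2(d)$.

Take $C_1=C_2+1$, and consider lines in the direction of the largest component of $k_2$. On such a line, $\mathcal T$ contains no segment of length $\delta$ through a point outside $E$. Each line meets $\mathcal T$ in at most $L'^C$ components, so $\mathcal T\setminus E$ has measure at most $L'^C\delta$. The sum over $r_2$ is below $1/L$. ∎

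### Crossing a sparse set of bad sites

Write $\|u\|_{(N)}=\sup_re^{-|r|/N}|u(r)|$. Call $(x,y)$ *$N$-regular* if every bounded $u$ satisfies

$$|u(0)|\le e^{\sqrt N}\max_{\Lambda_N}|\mathcal Hu|+\tfrac14\|u\|_{(N)}.\tag{10}$$

**Lemma A3.** *Let $R\in\{L,L'\}$. Suppose that, at real $(x,y)$, all but at most $R^{1/10}$ sites of $\Lambda_R$ are $N$-regular. Then at $(x,y')$, for any complex $y'$ with $|y'-y|\le e^{-N}$, every bounded $u$ satisfies*

$$\sigma_R|u(0)|\le CR^d\Big(e^{\sqrt N}\max_{\Lambda_R}|\mathcal Hu|+e^{-R^{3/4}}\|u\|_{(R)}\Big).\tag{11}$$

*Proof.* At $y'$, inequality (10) still holds with $\frac12$ in place of $\frac14$. By the pigeonhole principle, there is an integer $R_1$ such that the shell $\Sigma=\{r:\big||r|-R_1\big|<R^{4/5}\}$ lies in $\Lambda_{R/2}$ and contains only regular sites.

Put $F(r)=\sup_{r'}e^{-|r-r'|/N}|u(r')|$ and $\Gamma=e^{\sqrt N}\max_{\Lambda_R}|\mathcal Hu|$. For $r'\in\Sigma$ we have $|u(r')|\le\Gamma+F(r')/2$. Also $e^{-|r-r'|/N}F(r')\le F(r)$. Hence, for $|r|=R_1$,

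$$F(r)\le2\Gamma+\sup_{r'\notin\Sigma}e^{-|r-r'|/N}|u(r')|\le2\Gamma+Ce^{-R^{3/4}}\|u\|_{(R)}.$$

The last step uses $|r-r'|\ge\max(R^{4/5},\,|r'|-R)$.

Let $\chi$ be the indicator of $\Lambda_{R_1}$. Then

$$\sigma_R|u(0)|\le\|\mathcal H\chi u\|\le\|\chi\mathcal Hu\|+\|[W,\chi]u\| .$$

The commutator involves only pairs $r',r''$ on opposite sides of the boundary. For each pair there is a site $r$ with $|r|=R_1$ within distance $|r'-r''|$ of both. By (3),

$$|W_{r''r'}u(r')|\le e^{-|r-r'|-|r-r''|}F(r).$$

Summation gives $\|[W,\chi]u\|\le CR^d\max_{|r|=R_1}F(r)$, which proves (11). ∎

### Induction

Let $N_{j+1}=N_j^{q^2}$, let $\delta_j$ be the value of $\delta$ at $N_j$, and let $\eta_0=e^{-N_1}$. Let $\Omega$ consist of the frequencies allowed by Lemma A2 at every scale $N_j$. Its measure is at least $1-\zeta$.

We construct *bad sets* $B_j$ of complexity $N_j^{d+3}$ such that, for $\omega\in\Omega$:

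- **(a)** every $(x,y)\notin B_j$ is $N_j$-regular;
- **(b)** $s_{N_j}\le\delta_j$ on $B_j$;
- **(c)** for every $y$, the set $\{x:(x,y)\in B_j\}$ has measure at most $\delta_j$.

*Initial scales.* For $j=0,1$, let $g_j$ be the Fourier truncation of $e^{ib\cos x}$ at order $3N_j$. Set $B_j=\{|1-e^{iy}g_j(x)|\le\delta_j^3\}$.

Outside $B_j$ we have $|u(0)|\le2\delta_j^{-3}\big(|\mathcal Hu(0)|+C\eta\|u\|_{(N_j)}\big)$, which gives (a). Testing with $e_0$ gives (b). Since $b\ne0$ and the critical points of the cosine are nondegenerate, each section has measure at most $C\delta_j^{3/2}$. This gives (c).

Now assume (a)–(c) at levels $j-1$ and $j$. Put $N=N_{j-1}$, so that $L'=N_{j+1}$ and $\delta_{j+1}=e^{-L^{1/10}}$. Unless stated otherwise, "bad" refers to $B_{j-1}$. Call $\Lambda_R$ *sparse* if it contains at most $R^{1/10}$ bad sites.

*At every $(x,y)$, either $\Lambda_L$ or $\Lambda_{L'}$ is sparse.* By (F) and (c), each section of $B_{j-1}$ consists of at most $N^C$ arcs of length at most $\delta_{j-1}$. By the Diophantine condition, each arc contains at most one point $x+m\beta$ with $|m|\le L'$. So each value of $k$ contributes at most $N^C$ bad sites to $\Lambda_{L'}$.

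If the $k$-coordinates of the bad sites in $\Lambda_L$ all differ by less than $N^{3d+2}$, then $\Lambda_L$ contains at most $N^C$ bad sites.

Otherwise, choose two of them whose $k$-coordinates differ by at least $N^{3d+2}$, and move the origin to one. By (b) and Lemma A2, every bad site of $\Lambda_{L'}$ has its $k$-coordinate within $L^{C_1}$ of that site. So $\Lambda_{L'}$ contains at most $L^C$ bad sites.

We now fix $q$ so large that $N^C\le L^{1/10}$ and $L^C\le L'^{1/10}$. This proves the claim.

*Definition of $B_{j+1}$.* A point lies outside $B_{j+1}$ if, for some $R\in\{L,L'\}$, the box $\Lambda_R$ is sparse and $s_R>e^{-R^{1/3}}$. This definition uses $|\Lambda_{L'}|$ shifts of $B_{j-1}$ and two resonance conditions. Its complexity is at most $L'^{d+3}$.

Lemma A3 gives (a). By the claim, $B_{j+1}\subset Z_L\cup Z_{L'}$, where

$$Z_R=\{(x,y):\ \Lambda_R\text{ is sparse and }\sigma_R\le2e^{-R^{1/3}}\}.$$

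Monotonicity of $\sigma_R$ then gives (b).

*Proof of (c).* Fix $y$ and $R$. Divide the circle into arcs of equal length $\ell\in[e^{-N}/2,\,e^{-N}]$. Let $I$ be one that contains a point $x_0$ of $Z_R$.

Let $A(z)$ be the restriction of $\mathcal H(\bar z,y)^*\mathcal H(z,y)$ to $\Lambda_R$. It is holomorphic and bounded by $C$ in a fixed strip. For real $x$, its lowest eigenvalue is $\sigma_R^2$. Split $A$ into blocks, with index 1 for the sites that are bad at $x_0$ and index 2 for the rest.

For $u$ supported on $N$-regular sites, (10) gives

$$\|u\|_\infty\le2e^{\sqrt N}\|\mathcal Hu\|_\infty .\tag{12}$$

Hence $A_{22}(x_0)\ge2e^{-3\sqrt N}$, and $\|A_{22}(z)^{-1}\|\le e^{3\sqrt N}$ for $|z-x_0|\le7\ell$. On this disc, the Schur complement $S=A_{11}-A_{12}A_{22}^{-1}A_{21}$ is holomorphic, with norm at most $e^{L^{1/20}}$ and size at most $R^{1/10}$. Thus $|\det S|\le e^{\mathcal M}$, where $\mathcal M=R^{3/20}$.

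By (c) at level $j$, the $x$ for which some site of $\Lambda_R$ lies in $B_j$ have measure at most $|\Lambda_R|\,e^{-N^{q/10}}<\ell$. Choose $x_1\in I$ outside this set.

Inequality (12) at scale $N_j$ gives $\|A(x_1)^{-1}\|\le e^{3\sqrt{N_j}}\le e^{L^{1/20}}$. Since $S^{-1}$ is a block of $A^{-1}$, it follows that $|\det S(x_1)|\ge e^{-\mathcal M}$.

At a point $x\in I$ of $Z_R$, we have $\|A^{-1}\|\ge\frac14e^{2R^{1/3}}$. Block inversion gives $\|A^{-1}\|\le Ce^{6\sqrt N}(1+\|S^{-1}\|)$. In particular block 1 is nonempty, and

$$|\det S(x)|\le e^{\mathcal M}\|S^{-1}\|^{-1}\le e^{-R^{1/3}}.$$

The same bound holds trivially if $A(x)$ is singular.

By (C), these points have measure at most $C\ell\exp(-R^{11/60}/2)$. Summing over $I$ and over both values of $R$ gives less than $e^{-L^{1/10}}$. This proves (c) and completes the induction.

### Conclusion

Fix $\omega\in\Omega$, real $x,y$, and $N=N_{j-1}$. Let $|r|>N_{j+1}$. Put $y'=y-ie^{-N}$, $z=e^{iy'}$ and $u=(U-z)^{-1}e_r$.

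Choose $R\in\{L,L'\}$ with $\Lambda_R$ sparse. At $y'$, unitarity gives $\sigma_R\ge e^{-N}$ and $\|u\|\le e^N$. Moreover, $\mathcal Hu$ vanishes on $\Lambda_R$. Lemma A3 yields

$$|u(0)|\le CR^de^{2N-R^{3/4}}\le e^{-2N}.$$

Cauchy's formula on the circle $|z|=\exp(e^{-N})$ now gives $|(U^t)_{0r}|\le e^{-N}$ for $0\le t\le e^N$. For larger $t$, unitarity gives $|(U^t)_{0r}|\le1\le te^{-N}$.

If $N_{j+1}<|r|\le N_{j+2}$, then $N\ge|r|^a$ with $a=q^{-6}$. The sites with $|r|\le N_2$ are covered by taking $C=e^{N_0}$. Covariance gives the other matrix elements, and taking adjoints gives negative $t$. This proves (4). ∎

## References

[1] H. S. Yamada and K. S. Ikeda, arXiv:2301.12415; see also arXiv:2107.14650.

[2] H. S. Yamada and K. S. Ikeda, arXiv:2507.18859.

[3] J. Bourgain and W.-M. Wang, Commun. Math. Phys. **248**, 429 (2004).

[4] J. Bourgain, Ann. Math. **156**, 249 (2002); Y. Shi and L. Wen, arXiv:2611.18320.

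[5] J. Bourgain, M. Goldstein and W. Schlag, Acta Math. **188**, 41 (2002).

[6] J. Bourgain, Geom. Funct. Anal. **17**, 682 (2007); S. Jitomirskaya, W. Liu and Y. Shi, arXiv:1908.03805.

[7] Z. Zhao, arXiv:1507.08909; I. Kachkovskiy, arXiv:2001.01314; L. Ge and I. Kachkovskiy, arXiv:2009.02896.

[8] G. Casati, I. Guarneri and D. L. Shepelyansky, Phys. Rev. Lett. **62**, 345 (1989).

[9] W. Liu and X. Wang, arXiv:2608.29339; M. Shamis and S. Sodin, *Upper bounds on quantum dynamics in arbitrary dimension*, J. Funct. Anal. (2023).

[10] S. Basu, R. Pollack and M.-F. Roy, *Algorithms in Real Algebraic Geometry* (Springer, 2006), Ch. 7. The bound is applied with the sines and cosines of the angles as variables.

[11] T. Devakul and D. A. Huse, arXiv:1709.01521.

[12] J. T. Chalker, Physica A **167**, 253 (1990); P. Akridas-Morel, N. Cherroret and D. Delande, arXiv:1905.07904.

[13] A. Mildenberger, F. Evers and A. D. Mirlin, Phys. Rev. B **66**, 033109 (2002).

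[14] B. Ya. Levin, *Lectures on Entire Functions* (AMS, 1996), Lecture 11.
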